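\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
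\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\title[The Image of the Gassner Representation]
{On the Image of the Gassner Representation\\ and Word Maps on $\SL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20F36; Secondary 20H05, 20G35}
\keywords{Gassner representation, Burau representation, congruence
closure, word map}

\begin{abstract}
We show that the image of the Gassner representation of the pure braid
group on $n\ge3$ strands cannot be described by unitarity and congruence
conditions. There is a Laurent polynomial matrix which agrees with a
Gassner matrix modulo each ideal of finite index, and to each order at
the trivial character, but no nonzero power of which is a Gassner matrix.
This gives a negative answer to the multivariable form of a question of
Salter, which arose from Birman's problem on the Burau image. The matrix
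comes from a morphism $\SL_2\times\SL_2\to\SL_2$ over $\Z$ which is not a
word map, although it is one over every finite commutative ring.
\end{abstract}

\maketitle

\section*{Introduction}

Let $B_n$ be the braid group on $n$ strands, $P_n$ the pure braid group,
and $R_n=\Z[t_1^{\pm1},\dots,t_n^{\pm1}]$. A pure braid acts on a free
group of rank $n$, and its abelianized Fox Jacobian is an invertible
matrix over $R_n$. This defines the Gassner representation
$\G_n:P_n\to\GL_n(R_n)$, see \cite{Ga,Bi}. Setting every $t_i$ equal to
$t$ gives the restriction to $P_n$ of the Burau representation of $B_n$.

In 1974, Birman \cite[Research Problem 14]{Bi} asked which Laurent
polynomial matrices are Burau matrices. The same question arises for
Gassner matrices, and the standard necessary conditions are alike in the
two cases. The matrix must fix a certain column vector and a certain row
vector. At the trivial character $\mathbf 1=(1,\dots,1)$ it must be a
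permutation matrix, and the identity if the braid is pure. It must also
preserve a Hermitian form. This last condition is due to Squier \cite{Sq}
for the Burau representation. For the Gassner representation, see Long
\cite{Lo} and Kirk, Livingston, and Wang \cite{KLW}.

Salter \cite{Sa} proved that, for $n\ge5$, the Burau image is
$(t-1)$-adically dense in the group defined by these conditions. So
Taylor expansion at the trivial character gives no further restriction.
He asked whether the two groups coincide modulo their centers. Lee gave a
negative answer for $n=3$ in \cite{Le3}, and for $n=4$, assuming
faithfulness, in \cite{Le4}. Faithfulness of the Burau representation of
$B_4$ is the main theorem of a recent preprint of Bharathram, Birman, and
Brendle \cite{BBB}. We know of no earlier answer to Salter's question for
the Gassner representation.

A negative answer shows only that one list of conditions is incomplete,
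and one might hope to complete it with more identities and congruences.
Call a matrix in $\GL_n(R_n)$ \emph{locally Gassner} if, modulo each ideal
of finite index, it is congruent to some Gassner matrix. Such a matrix
satisfies every polynomial identity or congruence, in the entries and
their conjugates, which holds for all Gassner matrices. So the most
generous form of the question is whether a locally Gassner matrix must be
a Gassner matrix.

Our main result answers this. \emph{For every $n\ge3$, the Gassner image
has infinite index in the group of locally Gassner matrices.} The matrix
that we construct also agrees with a Gassner matrix to any given order at
$\mathbf 1$. It follows that Salter's question has a negative answer for
the Gassner representation for all $n\ge3$, and that no added congruence
conditions can repair it. Specializing the variables strengthens Lee's
negative answers in the same way. We do not obtain a description of the
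image, and our results say nothing about the Burau image for $n\ge5$ or
about the faithfulness of $\G_n$.

For a Zariski dense subgroup of infinite index in $\SL_d(\Z)$, the
analogous statement follows from the strong approximation theorem of
Matthews, Vaserstein, and Weisfeiler \cite{MVW}. Over rings of higher
dimension, Weisfeiler's theorem \cite{We} applies only after an element is
inverted. Infinitely many maximal ideals are then lost, among them all
those at which the representation is reducible. One also has to produce a
matrix outside the image. We deal with both points by means of the
involution $uv-vu$, which inverts two given elements $u,v$ of $\SL_2$, see
J\o rgensen \cite{Jo}. We apply it to a proper subgroup of a free group
which is dense at all the troublesome maximal ideals.

In section~\ref{sec:generic} we construct a unit $\e$ in the ring of two
generic matrices of determinant one, and use a Schottky group to see that
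it is not a word. Section~\ref{sec:cong} contains a strong approximation
theorem for this ring, valid in every residue characteristic. In
section~\ref{sec:local} we prove that $\e$ is a word over every finite
ring. The application to braids is in section~\ref{sec:braids}.

\section{Generic Matrices}\label{sec:generic}

We write $H'$, $H''$, and $H^{(m)}$ for the terms of the derived series of
a group $H$, and $[u,v]=uvu^{-1}v^{-1}$. Coefficient rings are
commutative.

\subsection{The Trace Ring}
Let $A$ and $B$ be the two generic matrices of determinant one, with
entries in the coordinate ring $\Z[\SL_2\times\SL_2]$. They generate a
free group $F$ of rank two, as one sees from the specialization in
\ref{sub:schottky} below. Put $x=\tr A$, $y=\tr B$, $z=\tr AB$, and
\[
S=\Z[x,y,z],\qquad \Lambda=S+SA+SB+SAB.
\]
Any two $2\times2$ matrices satisfy
\begin{equation}\label{eq:CH}
\begin{split}
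u^2&=(\tr u)u-\det u,\\
uv+vu&=(\tr u)v+(\tr v)u+\tr uv-\tr u\tr v.
\end{split}
\end{equation}
It follows that $\Lambda$ is a ring containing $F$, and that its elements
have traces and determinants in $S$. In particular, $S$ contains
\[
\kappa=\tr[A,B]-2=x^2+y^2+z^2-xyz-4.
\]
For any ring $C$, a pair of elements of $\SL_2(C)$ gives a specialization
$\Lambda\to\Mat_2(C)$.

\begin{prop}\label{prop:basis}
The elements $x,y,z$ are algebraically independent, and $1,A,B,AB$ is a
basis of $\Lambda$ over $S$. If $K$ is an algebraically closed field and
$S\to K$ does not kill $\kappa$, then some specialization induces an
isomorphism $\Lambda\otimes_SK\cong\Mat_2(K)$.
\end{prop}

\begin{proof}
Every triple $(x,y,z)\in K^3$ comes from a pair in $\SL_2(K)$, namely
\[
\begin{pmatrix}x&-1\\1&0\end{pmatrix},\qquad
\begin{pmatrix}0&s\\-s^{-1}&y\end{pmatrix},\qquad s+s^{-1}=z.
\]
If $\kappa\ne0$, these matrices have no common eigenvector, so they
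generate $\Mat_2(K)$ by Burnside's theorem. Then $1,A,B,AB$ specialize to
a basis. All the assertions follow.
\end{proof}

Parity of the degree in the entries of $A$ and of $B$ grades $S$ and
$\Lambda$ by $H_1(F;\Z/2)$. A word and its trace both have degree equal to
the class of the word. Let $S_0$ and $\Lambda_0$ be the parts of degree
zero. Then $F'\subset\Lambda_0$, and
\begin{equation}\label{eq:S0}
S_0=\Z[x^2,y^2,z^2,xyz]=\Z[x^2,y^2,z^2,\kappa].
\end{equation}
The rings $S$, $\Lambda$, $S_0$, and $\Lambda_0$ do not change if $A,B$ is
replaced by another basis of $F$.

\begin{lem}\label{lem:J}
Let $u,v\in F$, and put $H=\langle u,v\rangle$, $J=uv-vu$, and
$\kappa_H=\tr[u,v]-2$. Then
\[
J^2=\kappa_H,\qquad Ju=u^{-1}J,\qquad Jv=v^{-1}J,\qquad
H''\subset1+\kappa_H\Lambda.
\]
\end{lem}

\begin{proof}
Since $J=([u,v]-1)vu$, we have $\det J=-\kappa_H$. The traces of $J$,
$Ju$, and $Jv$ vanish, so the three identities follow from \eqref{eq:CH}.
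The $S$-span $\Lambda_H$ of $1,u,v,uv$ is a subring containing $H$. By the
identities, $J\Lambda_H$ is a two-sided ideal with square
$\kappa_H\Lambda_H$. The quotient by this ideal is commutative. Hence
$H'\subset1+J\Lambda_H$, and $H''\subset1+\kappa_H\Lambda_H$.
\end{proof}

\begin{rem}
These facts are classical. The ring $S$ goes back to Fricke, and Brumfiel
and Hilden \cite{BH} give a general account of rings such as $\Lambda$.
For the involution $J$, see \cite{Jo}.
\end{rem}

\subsection{A Schottky Group}\label{sub:schottky}
Let $\rho:\Lambda\to\Mat_2(\R)$ be the specialization
\[
\rho(A)=\frac12\begin{pmatrix}4&-6\\0&1\end{pmatrix},\qquad
\rho(B)=\frac12\begin{pmatrix}1&0\\3&4\end{pmatrix}.
\]
On $\PP^1(\R)$, these act by $\xi\mapsto4\xi-6$ and
$\xi\mapsto\xi/(3\xi+4)$. The four closed arcs
\[
[\tfrac34,3],\qquad \PP^1(\R)\setminus(-3,6),\qquad
[-\tfrac83,-\tfrac23],\qquad [-\tfrac13,\tfrac23]
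\]
are disjoint. The map $\rho(A)$ takes the complement of the first onto the
interior of the second, and $\rho(B)$ does the same for the third and
fourth. So $F$ acts faithfully as a Schottky group. Every $w\ne1$ in $F$
is hyperbolic, and its attracting and repelling fixed points $w^+,w^-$ lie
in the limit set $\LL$. This set is contained in the union of the arcs.

We use three standard facts, see \cite[Section 5.3]{Be}. The set $\LL$ is
perfect. A nontrivial normal subgroup $Q$ of $F$ is non-elementary, with
limit set $\LL$. The pairs $(w^+,w^-)$ with $1\ne w\in Q$ are dense in
$\LL\times\LL$.

\begin{lem}\label{lem:move}
Let $Q$ be a nontrivial normal subgroup of $F$. There is $v\in BQ$ such
that $\rho(Av-vA)$ is invertible and does not map $\LL$ into itself.
\end{lem}

\begin{proof}
Use the coordinate $\omega=\xi-2$, in which $\rho(A)$ is diagonal. If
$\rho(v)=(v_{ij})$ in this coordinate and $v_{12}v_{21}\ne0$, then
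$\rho(Av-vA)$ is invertible and acts by
\[
\omega\longmapsto\mu(v)/\omega,\qquad \mu(v)=-v_{12}/v_{21}.
\]
Let $\Sigma$ be the set of $\mu\in\R^*$ for which the involution
$\omega\mapsto\mu/\omega$ maps $\LL$ into, and hence onto, itself. It is
closed in $\R^*$. Suppose that the lemma fails. Then $\mu(v)\in\Sigma$
whenever $v\in BQ$ and $v_{12}v_{21}\neq0$.

Put $\LL^*=\LL\setminus\{0,\infty\}$. Take $w\in Q$ such that
$\alpha=B(w^+)$ and $\beta=w^-$ lie in $\LL^*$. As $j\to\infty$, suitable
multiples of $\rho(Bw^j)$ converge to the matrix
\[
\begin{pmatrix}\alpha&-\alpha\beta\\1&-\beta\end{pmatrix}
\]
with image $\alpha$ and kernel $\beta$. Hence $\alpha\beta\in\Sigma$. By
density, this holds for all $\alpha,\beta\in\LL^*$.

Composing two of these involutions, we see that multiplication by
$\alpha/\beta$ preserves $\LL$ for all $\alpha,\beta\in\LL^*$. As $\LL$ is
perfect, the closed group $\{\lambda\in\R^*:\lambda\LL=\LL\}$ is not
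discrete, so it contains all positive numbers. Thus $\LL$ contains one of
the half-lines $\xi>2$ and $\xi<2$. But $\LL$ misses the intervals
$3<\xi<6$ and $\frac23<\xi<\frac34$, a contradiction.
\end{proof}

\subsection{The Unit}\label{sub:unit}
Let $N_0$ be the intersection of $F''$ with all normal subgroups of $F$ of
index at most $1440$, and let $N=N_0'$. The group $N_0$ has finite index
in $F''$, so it is free and nonabelian. Hence $N$ and $N'$ are nontrivial
normal subgroups of $F$.

Apply Lemma~\ref{lem:move} with $Q=N'$, and fix the resulting element
$v\in BN'$. From now on,
\[
H=\langle A,v\rangle,\qquad J=Av-vA.
\]
Then $\kappa_H\ne0$, and $H$ is free of rank two. The normal subgroup
$F'\cap(1+\kappa_H\Lambda)$ of $F$ contains $H''$ by Lemma~\ref{lem:J}, so
it is nontrivial. The points of $\LL$ which $\rho(J)$ moves out of $\LL$
form a nonempty open subset of $\LL$. We may therefore fix
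\[
g\in F'\cap(1+\kappa_H\Lambda),\quad g\ne1,
\qquad\text{with}\qquad \rho(J)(g^+)\notin\LL.
\]
Write $g=1+\kappa_Hg_1$ with $g_1\in\Lambda$, and define
\begin{equation}\label{eq:eps}
\e=JgJ^{-1}=1+Jg_1J.
\end{equation}

\begin{prop}\label{prop:notword}
The element $\e$ lies in $\Lambda_0$ and has determinant one. For $m\ne0$,
the matrix $\rho(\e)^m$ is not a scalar multiple of an element of
$\rho(F)$.
\end{prop}

\begin{proof}
The element $J$ is homogeneous and $g_1$ has degree zero, so the first
assertion follows from \eqref{eq:eps}. The matrix $\rho(\e)^m$ is
hyperbolic, and fixes the point $\rho(J)(g^+)$, which is not in $\LL$.
\end{proof}

\section{Congruence Quotients}\label{sec:cong}

In this section we find the image of $F'$ in those finite quotients of
$\Lambda$ where the residual images are large. Lifting arguments of the
kind used here are familiar from Serre \cite{Se}, Boston \cite{Bo}, and
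Manoharmayum \cite{Ma}. We give a full proof, since we need the exact
coefficient ring and must include characteristic two.

\subsection{Local Rings}
Write $e_+(r)$ and $e_-(r)$ for the upper and lower unitriangular
$2\times2$ matrices with off-diagonal entry $r$. Over a local ring $C$,
these generate $\SL_2(C)$. This group is perfect if the residue field has
more than three elements.

\begin{lem}\label{lem:field}
Let $k$ be a field of characteristic $p$ with $q>9$ elements, and let
$\zeta$ generate $k^*$.
\begin{enumerate}
\item We have $\FF_p(\zeta^2)=k$, and $1,\zeta^2,\zeta^{-2}$ have distinct
minimal polynomials over $\FF_p$.
\item A proper additive subgroup of $\mathfrak{sl}_2(k)$ which is
invariant under conjugation by $\SL_2(k)$ consists of scalar matrices.
\end{enumerate}
\end{lem}

\begin{proof}
The order of $\zeta^2$ is $q-1$ if $p=2$, and $(q-1)/2$ otherwise. It
exceeds both $\sqrt q$ and $q/p+1$. So $\zeta^2$ lies in no proper
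subfield, and $\zeta^{2p^i}\ne\zeta^{-2}$ for $p^i<q$. This proves (1).

Consider the action of $\diag(\zeta,\zeta^{-1})$. By (1), an invariant
subgroup is the sum of its intersections with the diagonal matrices and
the two root spaces, and each root space is irreducible over $\FF_p$. A
nonscalar element has a conjugate which is not diagonal. An invariant
subgroup containing such an element therefore contains a root space. The
conjugates of a root space generate $\mathfrak{sl}_2(k)$ additively.
\end{proof}

\begin{prop}\label{prop:lift}
Let $C$ be a finite local ring whose residue field $k$ has $q>9$ elements.
Let $X,Y\in\GL_2(C)$ have trace $1$, and suppose that $\det X$, $\det Y$,
and $\tr XY$ generate the ring $C$. If $G=\langle X,Y\rangle'$ maps onto
$\SL_2(k)$, then $G=\SL_2(C)$.
\end{prop}

\begin{proof}
Take a counterexample with $|C|$ minimal. Then the maximal ideal $\fm$ is
not zero. Let $\fn\subset\fm$ be a minimal nonzero ideal, so that
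$\fm\fn=0$, and put $\bar C=C/\fn$. By minimality, $G$ maps onto
$\SL_2(\bar C)$. The kernel of $\SL_2(C)\to\SL_2(\bar C)$ is
$\mathfrak{sl}_2(k)$ with the adjoint action. By Lemma~\ref{lem:field},
its intersection with $G$ consists of scalars.

The kernel of $G\to\SL_2(k)$ is a $p$-group, where
$p=\operatorname{char}k$. So a generator of the diagonal subgroup of
$\SL_2(k)$ lifts to an element $h\in G$ of order $q-1$. After a change of
basis, $h=\diag(\zeta,\zeta^{-1})$, where $\zeta^{q-1}=1$ and $\zeta$
reduces to a generator of $k^*$.

\smallskip
\emph{Step 1: an equivariant section of $\PP^1(C)\to\PP^1(\bar C)$.}
Let $U\subset G$ be the preimage of $e_+(\bar C)$. Since $\fn^2=0$, the
lower left entry is a homomorphism $U\to\fn$. It vanishes on scalars, so
it induces an additive map $\gamma:\bar C\to\fn$. Conjugation by $h$ gives
$\gamma(\zeta^2r)=\zeta^{-2}\gamma(r)$. Let $f$ be an integer polynomial
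lifting the minimal polynomial of the residue of $\zeta^2$. Then
$f(\zeta^2)$ is nilpotent, while $f(\zeta^{-2})$ is a unit by
Lemma~\ref{lem:field}. Hence $\gamma=0$, and $U$ is upper triangular.

For a line $\ell\in\PP^1(\bar C)$, let $G_\ell$ be the group of elements
of $G$ which preserve $\ell$ and act on it by a $(q-1)$-st root of unity.
For the first coordinate line $\infty$, this group is $U\langle h\rangle$.
It fixes the point $\infty$ of $\PP^1(C)$, and $h$ fixes no other lift of
$\infty$. As $G$ is transitive on $\PP^1(\bar C)$, each $G_\ell$ fixes
exactly one lift $s(\ell)$ of $\ell$. By uniqueness, the section $s$ is
equivariant for the normalizer of $G$ in $\GL_2(C)$. We have
$s(\infty)=\infty$, and $s(0)=0$ because $h\in G_0$.

\smallskip
\emph{Step 2: a subring of $C$.}
Let $L=s(\bar C)\subset C$, in the affine coordinate. If $e_+(r)\in G$,
then $r=e_+(r)(0)\in L$. The commutators $[h,u]$ with $u\in U$ are
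unitriangular, and their reductions exhaust $e_+(\bar C)$. Since
$L\to\bar C$ is bijective, it follows that
\[
L=\{r\in C:e_+(r)\in G\},\qquad C=L\oplus\fn.
\]
After conjugating by a diagonal matrix, we may assume that $1\in L$.

A lift to $G$ of
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ interchanges
$0$ and $\infty$ and sends $1$ to $-1$, by equivariance. It is therefore a
scalar multiple of that matrix. Hence $e_-(L)\subset G$, and $r^{-1}\in L$
for every unit $r\in L$. For such $r$, the group $G$ contains
\[
e_+(r)e_-(-r^{-1})e_+(r)=\begin{pmatrix}0&r\\-r^{-1}&0\end{pmatrix}.
\]
Comparing with the case $r=1$ gives $\diag(r,r^{-1})\in G$, so $r^2L=L$.

Let $D=\{\mu\in C:\mu L\subset L\}$. This is a subring contained in $L$,
and it contains the square of every unit in $L$. It contains $\zeta^2$, so
it maps onto $k$. Being a subring of a finite local ring, it is local, and
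$D^*=D\cap C^*$.

The subgroup $\langle e_\pm(L)\rangle$ of $G$ maps onto $\SL_2(\bar C)$,
which is transitive on ordered pairs of complementary lines. So if $W$
normalizes $G$, there is $W_1\in\langle e_\pm(L)\rangle$ such that
$W_1^{-1}W$ fixes $0$ and $\infty$ in $\PP^1(\bar C)$. By equivariance,
$W_1^{-1}W$ is diagonal and preserves $L$. Thus
\begin{equation}\label{eq:norm}
W=\lambda W_1\diag(\mu,1),\qquad \lambda\in C^*,\quad \mu\in D^*.
\end{equation}
This applies to $W=X$ and $W=Y$.

\smallskip
\emph{Step 3: $L=D$.}
Suppose that $p$ is odd, and let $r\in L$. Choose $\theta\in D^*$ such
that $r\pm\theta$ are units. Then
$4\theta r=(r+\theta)^2-(r-\theta)^2\in D$, so $r\in D$.

Suppose that $p=2$. Then $(r+\eta)^2=r^2$ for $\eta\in\fn$, so $D$
contains the square of every unit of $C$. By \eqref{eq:norm}, it contains
$\det X$ and $\det Y$. Choose $\theta\in D$ such that $c=\theta+\tr XY$ is
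a unit. Then $c^2\in D$, and so $C=D[c]=D+Dc$. Thus the $D$-module
$C/D\cong(L/D)\oplus\fn$ is cyclic. A cyclic module over a local ring is
indecomposable, so $L=D$.

\smallskip
Now \eqref{eq:norm} shows that $X$ and $Y$ are scalar multiples of
matrices in $\GL_2(D)$. Since they have trace $1$, they lie in $\GL_2(D)$.
The hypothesis gives $D=C$, contrary to $D\cap\fn=0$.
\end{proof}

\subsection{Small and Large Ideals}
Recall the subgroups $N_0$ and $N$ of $F$ from \ref{sub:unit}.

\begin{defn}
A maximal ideal $\fm$ of $S$ is \emph{small} if $N\subset1+\fm\Lambda$,
and \emph{large} otherwise.
\end{defn}

By Lemma~\ref{lem:J}, we have $N\subset F''\subset1+\kappa\Lambda$. So a
large ideal $\fm$ does not contain $\kappa$. By
Proposition~\ref{prop:basis}, it gives a representation $F\to\SL_2(K)$
with finite image, where $K$ is an algebraic closure of the finite field
$S/\fm$.

We use Dickson's theorem \cite{Di}, see \cite[Theorem 2.47]{DDT}. A finite
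subgroup of $\PGL_2(K)$ preserves a point or a pair of points of
$\PP^1(K)$, or is isomorphic to $A_4$, $S_4$, or $A_5$, or is conjugate to
$\PSL_2(k_0)$ or $\PGL_2(k_0)$ for a finite subfield $k_0$.

\begin{lem}\label{lem:large}
Let $\fm$ be large. Then the image of $F$ in $\PGL_2(K)$ is conjugate to
$\PSL_2(k_0)$ or $\PGL_2(k_0)$ with $|k_0|>9$, and both $F'$ and $N$ map
onto $\PSL_2(k_0)$. At most one of $x,y,z$ lies in $\fm$.
\end{lem}

\begin{proof}
In every other case of Dickson's theorem, the image in $\SL_2(K)$ is
metabelian or has order at most $2\,|\PGL_2(\FF_9)|=1440$. Then $N_0$ has
trivial image, and $\fm$ is small.

As $\fm$ is large, the image of $N_0$ in $\SL_2(K)$ is nonabelian. Its
projective image is thus a nontrivial normal subgroup, and contains
$\PSL_2(k_0)$. Taking commutators gives the assertion on $F'$ and $N$.
Finally, any two of $A,B,AB$ form a basis of $F$. If two of them had trace
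zero, the projective image would be generated by two involutions, and so
would be solvable.
\end{proof}

\begin{thm}\label{thm:SA}
Let $\fa$ be an ideal of finite index in $S$ such that every maximal ideal
containing $\fa$ is large, and let $m\ge0$. Then every element of
$\Lambda_0$ of determinant one is congruent modulo $\fa\Lambda$ to an
element of $N^{(m)}$.
\end{thm}

\begin{proof}
Let $C$ and $E$ be the images of $S_0$ in $O=S/\fa$ and of $\Lambda_0$ in
$\Lambda/\fa\Lambda$. Write $C=\prod C_i$, with $C_i$ local of residue
field $k_i$. There are corresponding decompositions $O=\prod O_i$ and
$E=\prod E_i$.

We first consider one factor. Choose a maximal ideal of $O_i$. Since
$x^2,y^2,z^2$ lie in the local ring $C_i$, Lemma~\ref{lem:large} shows
that two of $x,y,z$ are units of $O_i$. Changing the basis of $F$, we may
assume that these are $x$ and $y$. Then $X=A/x$ and $Y=B/y$ lie in $E_i$,
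and $1,X,Y,XY$ is a basis of $E_i$ over $C_i$. By \eqref{eq:S0}, the
finite ring $C_i$ is generated by
\[
\det X=\frac{\det A}{(\tr A)^2},\qquad
\det Y=\frac{\det B}{(\tr B)^2},\qquad
\tr XY=\frac{\tr AB}{\tr A\tr B}.
\]

The algebra $E_i\otimes_{C_i}k_i$ is central simple by
Proposition~\ref{prop:basis}. Wedderburn's theorem and the lifting of
matrix units give $E_i\cong\Mat_2(C_i)$. This isomorphism respects trace
and determinant, because the first identity in \eqref{eq:CH} determines
the trace on the matrix units.

We obtain a representation $\pi_i:F\to\PGL_2(k_i)$, to which
Lemma~\ref{lem:large} applies. The three displayed quotients are unchanged
by conjugation and by scaling $A$ and $B$, so $k_i\subset k_0$. Since
$\PSL_2(k_0)$ embeds in $\PGL_2(k_i)$, comparison of Sylow subgroups gives
$k_i=k_0$. Hence $F'$ maps onto $\PSL_2(k_i)$, and so onto the perfect
group $\SL_2(k_i)$. The image of $F'$ in $E_i$ is $\langle X,Y\rangle'$.
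By Proposition~\ref{prop:lift}, it equals $G_i=\SL_2(C_i)$.

We now compare the factors. The group $G_i$ is perfect, and
$G_i\to\PSL_2(k_i)$ has solvable kernel. So every proper normal subgroup
of $G_i$ lies in this kernel. Let $K_j$ be the kernel of $F'\to G_j$. We
claim that $K_j$ maps onto $G_i$ when $i\ne j$.

If not, $\pi_i$ kills $K_j$, and it follows that $\pi_i$ and $\pi_j$ have
the same kernel on $F'$. This gives an isomorphism
$\PSL_2(k_i)\to\PSL_2(k_j)$. For fields with more than $9$ elements, such
an isomorphism is induced by a field isomorphism $\tau$ followed by
conjugation in $\PGL_2(k_j)$, see \cite[Chapter IV]{Dd}. As $\PGL_2$ acts
faithfully on $\PSL_2$ by conjugation, the same map carries $\pi_i$ to
$\pi_j$ on all of $F$. The values of $x^2,y^2,z^2,\kappa$ depend only on
the conjugacy class of the projective representation. By \eqref{eq:S0},
the maps $S_0\to k_i$ and $S_0\to k_j$ differ by $\tau$. They then have
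the same kernel, which is false. This proves the claim.

An iterated commutator of the subgroups $K_j$, $j\ne i$, maps onto $G_i$
and is trivial in the other factors. So $F'$ maps onto $\prod G_i$. The
image of $N$ is normal in this product, and maps onto each $G_i$ by
Lemma~\ref{lem:large}. It therefore contains each $[G_i,G_i]=G_i$. Since
$\prod G_i$ is perfect, $N^{(m)}$ maps onto it as well. Finally,
$\prod G_i$ is the group of all elements of $E$ of determinant one.
\end{proof}

\section{A Unit Which Is Locally a Word}\label{sec:local}

We now compare the unit $\e$ of \eqref{eq:eps} with the elements of $F$.

\begin{thm}\label{thm:word}
For every ideal $\fa$ of finite index in $S$ and every $k\ge0$, there is
$w\in F'$ with
\[
\e\equiv w\pmod{\kappa^k\fa\Lambda}.
\]
In particular, $\e$ defines a morphism $\SL_2\times\SL_2\to\SL_2$ over
$\Z$ which is not a word map, but which agrees on
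$\SL_2(C)\times\SL_2(C)$ with a word map for each finite ring $C$.
\end{thm}

Theorem~\ref{thm:SA} takes care of the large maximal ideals. For the small
ones we need the following.

\begin{prop}\label{prop:small}
Let $\fa$ be an ideal of finite index in $S$ such that every maximal ideal
containing $\fa$ is small, and let $\fb=\kappa^k\fa$. Then $N$ has
nilpotent image in $(\Lambda/\fb\Lambda)^*$, and $\e$ is congruent modulo
$\fb\Lambda$ to an element of $F'$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:word}]
Write $\fa=\fa_1\fa_2$, where the maximal ideals containing $\fa_1$ are
small and those containing $\fa_2$ are large. Put $\fb=\kappa^k\fa_1$. By
Proposition~\ref{prop:small}, there are $w_1\in F'$ and $m\ge0$ such that
$\e\equiv w_1$ modulo $\fb\Lambda$ and $N^{(m)}\subset1+\fb\Lambda$. By
Theorem~\ref{thm:SA}, there is $w_2\in N^{(m)}$ with
$w_1^{-1}\e\equiv w_2$ modulo $\fa_2\Lambda$.

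Then $w=w_1w_2$ is congruent to $\e$ modulo both $\fb\Lambda$ and
$\fa_2\Lambda$. No large ideal contains $\kappa$, so $\fb$ and $\fa_2$ are
comaximal, and their intersection is $\kappa^k\fa$. This proves the
congruence.

For a finite ring $C$, take $\fa$ to be the intersection of the kernels of
the finitely many homomorphisms $S\to C$. Proposition~\ref{prop:notword}
shows that $\e$ is not a word.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:small}}
Let $\fr$ be the intersection of $\kappa S$ with the maximal ideals
containing $\fa$. Some power of $\fr$ lies in $\fb$. Since $\Lambda$ is
free over $S$, we have $N\subset1+\fr\Lambda$. Denote images in
$(\Lambda/\fb\Lambda)^*$ by bars. The filtration by powers of $\fr$ shows
that $\bar N$ is nilpotent.

Recall that $H=\langle A,v\rangle$ with $v\in BN'$. Hence
$\bar F=\bar H\bar N'$, and $\bar N=(\bar H\cap\bar N)\bar N'$. A subgroup
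of a nilpotent group which maps onto the abelianization is the whole
group. So $\bar N\subset\bar H$, and $\bar H=\bar F$. As $g\in F'$, there
is $h\in H'$ with
\[
g-h\in\fb\Lambda.
\]
By Lemma~\ref{lem:J}, conjugation by $J$ inverts $A$ and $v$. Therefore
$w=JhJ^{-1}$ lies in $H'\subset F'$.

Conjugation by $J$ need not preserve $\Lambda$, but it preserves the
$S$-span $\Lambda_H$ of $1,A,v,Av$. Let $\delta\in S$ be the determinant
of these four elements in the basis $1,A,B,AB$. Then
$\delta\Lambda\subset\Lambda_H$, so
\[
\delta(\e-w)=J\,\delta(g-h)\,J^{-1}\in\fb\Lambda_H\subset\fb\Lambda.
\]
Since $v\equiv B$ modulo $\fr\Lambda$, we have $\delta\equiv1$ modulo
$\fr$. Thus $\delta$ is a unit modulo $\fb$. As $\e-w\in\Lambda$, it
follows that $\e-w\in\fb\Lambda$. \qed

\section{Gassner and Burau Matrices}\label{sec:braids}

Let the generator $\sigma_i$ of $B_n$ act on the free group on
$u_1,\dots,u_n$ by $u_i\mapsto u_iu_{i+1}u_i^{-1}$ and
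$u_{i+1}\mapsto u_i$, fixing the other generators. For $\beta\in P_n$, the
matrix $\G_n(\beta)$ is the Fox Jacobian
$(\partial\beta(u_i)/\partial u_j)$, evaluated at $u_i=t_i$, see
\cite[Chapter 3]{Bi}.

Two properties are immediate from this definition. If $\beta\in P_3$, then
$\G_n(\beta)=\G_3(\beta)\oplus I_{n-3}$. If $\beta\in P_n$, then at
$t_4=\dots=t_n=1$ the upper left $3\times3$ block of $\G_n(\beta)$ is the
Gassner matrix of the braid formed by the first three strands. Put
\[
T=t_1t_2t_3,\qquad \Delta=(t_1-1)(t_2-1)(t_3-1)(T-1).
\]

\begin{thm}\label{thm:gassner}
For every $n\ge3$ there is a matrix $\E_n\in\GL_n(R_n)$ with the following
properties.
\begin{enumerate}
\item For every ideal $\fa$ of finite index in $R_n$ and every $k\ge0$,
there is $\beta\in P_n$ with $\E_n\equiv\G_n(\beta)$ modulo $\Delta^k\fa$.
\item If $m\ne0$, then $\E_n^m$ is not a Gassner matrix. Neither is
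$\E_n^mZ$, for any $Z\in\GL_n(R_n)$ which commutes with $\G_n(P_n)$.
\end{enumerate}
\end{thm}

\begin{proof}
The group $P_3$ is the direct product of the free group on
$\sigma_1^2,\sigma_2^2$ and the center, which is generated by the full
twist $\theta$. We have
\[
\G_3(\sigma_i^2)=I_{i-1}\oplus
\begin{pmatrix}1-t_i+t_it_{i+1}&t_i(1-t_i)\\1-t_{i+1}&t_i\end{pmatrix}
\oplus I_{2-i}.
\]
The matrix
\[
V=\begin{pmatrix}-t_1&0&t_1-1\\1&-t_2&t_2-1\\0&1&t_3-1\end{pmatrix}
\]
has determinant $T-1$. Conjugation $M\mapsto V^{-1}MV$ takes the Gassner
matrices of $\sigma_1^2$, $\sigma_2^2$, and $\theta$ to $a\oplus1$,
$b\oplus1$, and $TI_2\oplus1$, where
\[
a=\begin{pmatrix}t_1t_2&t_2(1-t_1)\\0&1\end{pmatrix},\qquad
b=\begin{pmatrix}1&0\\1-t_3&t_2t_3\end{pmatrix}.
\]

Write $R=R_3$ and $\tilde R=R[\sqrt{t_1t_2},\sqrt{t_2t_3}]$. Let
$\psi:\Lambda\to\Mat_2(\tilde R)$ be the specialization
$A\mapsto a/\sqrt{t_1t_2}$, $B\mapsto b/\sqrt{t_2t_3}$. A calculation
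gives $\det(ab-ba)=t_2\Delta$, so $\psi(\kappa)=-\Delta/T$. For $w\in F'$
the square roots cancel, and the braid $\beta_w=w(\sigma_1^2,\sigma_2^2)$
satisfies
\[
\G_3(\beta_w)=V(\psi(w)\oplus1)V^{-1}.
\]
Define $\E=V(\psi(\e)\oplus1)V^{-1}$ and $\E_n=\E\oplus I_{n-3}$. The
matrix $\E$ has determinant one, and lies in the finitely generated
$R$-module $\MM=(T-1)^{-1}\Mat_3(\tilde R)$.

Let $\fc=\Delta^k\fa$, with $\fa$ of finite index in $R$. The preimage of
$\fa\tilde R$ in $S$ has finite index. So Theorem~\ref{thm:word} gives
$w\in F'$ with
\begin{equation}\label{eq:approx}
\E-\G_3(\beta_w)\in\fc\MM.
\end{equation}
We may take for $\fc$ any power of a maximal ideal of $R$. Krull's
intersection theorem, applied to $\MM/\Mat_3(R)$, then shows that $\E$ has
entries in $R$. For general $\fc$, the Artin--Rees lemma gives $j$ with
$\fc^j\MM\cap\Mat_3(R)\subset\fc\Mat_3(R)$. The ideal $\fc^j$ has the same
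form as $\fc$, and applying \eqref{eq:approx} to it proves (1) for $n=3$.
An ideal of finite index in $R_n$ meets $R$ in an ideal of finite index,
so (1) holds for all $n$.

For (2), suppose that $\E_n^mZ$ is a Gassner matrix. Set $t_1=t_2=t_3=-2$
and $t_4=\dots=t_n=1$, and take upper left blocks. This gives an equation
$\E^mZ_1=\G_3(\beta)$ of real matrices, where $\beta\in P_3$ and $Z_1$
commutes with the specialized image of $P_3$. Choosing both square roots
equal to $2$, we see that $\psi$ specializes to the map $\rho$ of
\ref{sub:schottky}.

Consider the plane spanned by the first two columns of $V$. It is the sum
of the images of the matrices $\G_3(\sigma_i^2)-I$, so $Z_1$ preserves it.
The action of $P_3$ on it is absolutely irreducible, so $Z_1$ acts there
as a scalar. Restricting the equation to this plane, we find that
$\rho(\e)^m$ is a scalar multiple of an element of $\rho(F)$. This
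contradicts Proposition~\ref{prop:notword}.
\end{proof}

Since $\Delta$ vanishes at $\mathbf 1$, part (1) shows that each Taylor
polynomial of $\E_n$ at the trivial character is that of a Gassner matrix.

Let $\Gamma_n$ be the multivariable analogue of Salter's group. It
consists of the matrices in $\GL_n(R_n)$ which equal the identity at
$\mathbf 1$, fix the column vector $(t_i-1)$ and the row vector
$(1,t_1,t_1t_2,\dots)$, and preserve the Hermitian form of the Gassner
representation.

\begin{cor}
For $n\ge3$, the group $\G_n(P_n)$ has infinite index in the group of
locally Gassner matrices. Its image in $\Gamma_n/Z(\Gamma_n)$ also has
infinite index.
\end{cor}

\begin{proof}
The powers of $\E_n$ are locally Gassner, and lie in distinct cosets of
$\G_n(P_n)$. The ideals of finite index which are invariant under
$t_i\mapsto t_i^{-1}$ have intersection zero. So a locally Gassner matrix
fixes the two vectors and preserves the form. Its value at $\mathbf 1$ is
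the identity modulo every positive integer, hence is the identity. Thus
$\E_n\in\Gamma_n$, and the second assertion follows from
Theorem~\ref{thm:gassner}(2).
\end{proof}

\begin{cor}\label{cor:burau}
The matrix $\E(t,t,t)$ is congruent to the Burau matrix of a braid in
$B_3$ modulo each ideal of finite index in $\Z[t^{\pm1}]$, and modulo each
power of $t-1$. No nonzero power of it is a Burau matrix.
\end{cor}

\begin{proof}
The congruences are specializations of those in
Theorem~\ref{thm:gassner}(1). If a nonzero power were a Burau matrix, a
further power would be the Burau matrix of a pure braid. The proof of
Theorem~\ref{thm:gassner}(2) excludes this, since it uses only the value
at $t=-2$.
\end{proof}

\begin{rem}
Granting the theorem of \cite{BBB} that the Burau representation of $B_4$
is faithful, Corollary~\ref{cor:burau} also holds for $B_4$, with the
matrix $\E(t,t,t)\oplus1$. Compare \cite{Le4}. Indeed, suppose that a
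nonzero power of this matrix is the Burau matrix of $\beta\in B_4$. That
matrix commutes with the Burau matrix of the full twist $\theta$ on the
first three strands, so $\beta$ commutes with $\theta$. Thus $\beta$
preserves the curve surrounding the first three punctures, and
$\beta=\beta_3\theta_4^j$, where $\beta_3\in B_3$ and $\theta_4$ is the
full twist in $B_4$. For $j\ne0$, all off-diagonal entries of the Burau
matrix of $\theta_4^j$ are nonzero. The block form therefore forces $j=0$,
contrary to Corollary~\ref{cor:burau}.
\end{rem}

\begin{thebibliography}{MVW}

\bibitem[Be]{Be}
A.~F. Beardon, \emph{The geometry of discrete groups}, Grad. Texts in
Math., vol.~91, Springer, 1983.

\bibitem[BBB]{BBB}
V.~Bharathram, J.~S. Birman, and T.~E. Brendle, \emph{The Burau
representation of the braid group is faithful for $n=4$}, preprint, 2026,
arXiv:2607.05283.

\bibitem[Bi]{Bi}
J.~S. Birman, \emph{Braids, links, and mapping class groups}, Ann. of
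Math. Stud., vol.~82, Princeton Univ. Press, 1974.

\bibitem[Bo]{Bo}
N.~Boston, appendix to B.~Mazur and A.~Wiles, \emph{On $p$-adic analytic
families of Galois representations}, Compositio Math. \textbf{59} (1986),
231--264.

\bibitem[BH]{BH}
G.~W. Brumfiel and H.~M. Hilden, \emph{$\SL(2)$ representations of
finitely presented groups}, Contemp. Math., vol.~187, Amer. Math. Soc.,
1995.

\bibitem[DDT]{DDT}
H.~Darmon, F.~Diamond, and R.~Taylor, \emph{Fermat's last theorem},
Current Developments in Mathematics 1995, International Press, 1--154.

\bibitem[Dic]{Di}
L.~E. Dickson, \emph{Linear groups, with an exposition of the Galois field
theory}, Teubner, 1901.

\bibitem[Die]{Dd}
J.~Dieudonn\'e, \emph{La g\'eom\'etrie des groupes classiques}, Springer,
1955.

\bibitem[Ga]{Ga}
B.~J. Gassner, \emph{On braid groups}, Abh. Math. Sem. Univ. Hamburg
\textbf{25} (1961), 10--22.

\bibitem[Jo]{Jo}
T.~J\o rgensen, \emph{Closed geodesics on Riemann surfaces}, Proc. Amer.
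Math. Soc. \textbf{72} (1978), 140--142.

\bibitem[KLW]{KLW}
P.~Kirk, C.~Livingston, and Z.~Wang, \emph{The Gassner representation for
string links}, Commun. Contemp. Math. \textbf{3} (2001), 87--136.

\bibitem[Le1]{Le3}
D.~Lee, \emph{Salter's question on the image of the Burau representation
of $B_3$}, preprint, 2024, arXiv:2405.16607.

\bibitem[Le2]{Le4}
D.~Lee, \emph{Salter's question on the image of the Burau representation
of $B_4$}, preprint.

\bibitem[Lo]{Lo}
D.~D. Long, \emph{On the linear representation of braid groups}, Trans.
Amer. Math. Soc. \textbf{311} (1989), 535--560.

\bibitem[Ma]{Ma}
J.~Manoharmayum, \emph{A structure theorem for subgroups of $\GL_n$ over
complete local Noetherian rings with large residual image}, Proc. Amer.
Math. Soc. \textbf{143} (2015), 2743--2758.

\bibitem[MVW]{MVW}
C.~R. Matthews, L.~N. Vaserstein, and B.~Weisfeiler, \emph{Congruence
properties of Zariski-dense subgroups I}, Proc. London Math. Soc. (3)
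\textbf{48} (1984), 514--532.

\bibitem[Sa]{Sa}
N.~Salter, \emph{Linear-central filtrations and the image of the Burau
representation}, Geom. Dedicata \textbf{211} (2021), 145--163,
arXiv:1903.11209.

\bibitem[Se]{Se}
J.-P. Serre, \emph{Abelian $\ell$-adic representations and elliptic
curves}, Benjamin, 1968.

\bibitem[Sq]{Sq}
C.~C. Squier, \emph{The Burau representation is unitary}, Proc. Amer.
Math. Soc. \textbf{90} (1984), 199--202.

\bibitem[We]{We}
B.~Weisfeiler, \emph{Strong approximation for Zariski-dense subgroups of
semi-simple algebraic groups}, Ann. of Math. (2) \textbf{120} (1984),
271--315.

\end{thebibliography}

\end{document}
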